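\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ex}{\operatorname{exc}}

\begin{document}

\centerline{{\Large \bf Finding regular subgraphs in bipartite graphs}}

\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
\noindent
We show that finding the $q$-regular subgraph guaranteed by a theorem of Alon, Friedland and Kalai is polynomial-time equivalent, for $q\ge3$, to finding the zero-sum subsequence guaranteed by Olson's theorem. This remains true for bipartite graphs with any fixed lower bound on the girth. Consequently, the subgraph cannot be found in polynomial time unless the shortest independent vectors problem in $n$-dimensional lattices can be approximated within $\widetilde O(n^2)$ in randomized polynomial time. Our construction also shows that the two theorems hold for exactly the same moduli. (The first theorem applies when $q$ is a prime power, the maximum degree is at most $2q-1$ and the average degree exceeds $2q-2$.)
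\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. A multigraph may have parallel edges, but no loops. A regular subgraph is required to have at least one vertex. For an integer $k\ge2$, let us call a graph \emph{$k$-admissible} if its maximum degree is at most $2k-1$ and its average degree is greater than $2k-2$. Alon, Friedland and Kalai~\cite{AFK} proved the following.

\begin{theorem}\label{thm:afk}
If $q$ is a prime power, then every $q$-admissible graph has a $q$-regular subgraph.
\end{theorem}

The proof is algebraic. By a \emph{zero-sum set} for a sequence $a_1,\ldots,a_m$ of vectors in $\Z_k^n$ we mean a non-empty set $I\subseteq\{1,\ldots,m\}$ with $\sum_{i\in I}a_i=0$. Olson~\cite{Olson} showed that long sequences have one.

\begin{theorem}\label{thm:olson}
If $q$ is a prime power, then every sequence of more than $(q-1)n$ vectors in $\Z_q^n$ has a zero-sum set.
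\end{theorem}

\noindent
To deduce Theorem~\ref{thm:afk}, apply Theorem~\ref{thm:olson} to the incidence vectors of the edges. This gives a non-empty set of edges in which every degree is divisible by $q$, and hence is $0$ or $q$.

The argument does not say how to find the subgraph. Alon~\cite{Alon} gave another proof for prime $q$ as an application of the Combinatorial Nullstellensatz, and asked whether the algebraic proofs in that paper can be turned into efficient algorithms. We show that for Theorem~\ref{thm:afk} the answer is no, under a standard worst-case assumption about lattices.

\begin{definition}
For a lattice $L$ of dimension $n$, let $\lambda_n(L)$ be the least $r$ such that $L$ contains $n$ linearly independent vectors of Euclidean length at most $r$. The problem $\mathrm{SIVP}_\gamma$ asks, given a basis of $L$, for $n$ linearly independent vectors of $L$ of length at most $\gamma(n)\lambda_n(L)$.
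\end{definition}

No polynomial-time algorithm for $\mathrm{SIVP}_\gamma$ is known for any polynomial $\gamma$, and much of lattice-based cryptography rests on the assumption that there is none. We can now state our main theorem. The notation $\widetilde O$ suppresses powers of $\log n$.

\begin{theorem}\label{thm:main}
Fix an integer $g\ge4$. Suppose that there is a randomized polynomial-time algorithm that, given a prime $q$ and a bipartite $q$-admissible graph of girth at least $g$, finds a $q$-regular subgraph. Then $\mathrm{SIVP}_\gamma$ can be solved in randomized polynomial time for some $\gamma=\widetilde O(n^2)$.
\end{theorem}

We turn to earlier work. Deciding whether an arbitrary graph has a $k$-regular subgraph is NP-complete for every $k\ge3$; see Plesn\'{\i}k~\cite{Plesnik}. That says nothing about admissible graphs, where for prime powers the answer is always yes. Search problems with guaranteed solutions were classified by Papadimitriou~\cite{Pap}, who placed the search for a cubic subgraph in the class defined by counting modulo three. Varga~\cite{Varga} showed that, when $q$ is a power of two, finding the zero-sum set of Theorem~\ref{thm:olson} belongs to the parity class PPA. These are upper bounds. Belovs, Ivanyos, Qiao, Santha and Yang~\cite{BIQSY} proved that a form of the Combinatorial Nullstellensatz is PPA-complete, but their polynomials are given by circuits and do not come from graphs. We know of no earlier hardness result for Theorem~\ref{thm:afk}.

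The connection between zero-sum sets and lattices is not new. A zero-sum set is a short integer solution of a system of congruences, and Ajtai~\cite{Ajtai} discovered that finding such solutions is as hard as worst-case lattice problems. G\"o\"os, Kamath, Sotiraki and Zampetakis~\cite{GKSZ} studied short and binary solutions alongside the Chevalley--Warning theorem. But Theorem~\ref{thm:afk} uses a very special case of Theorem~\ref{thm:olson}: every vector has just two non-zero entries, both equal to one, and every coordinate is non-zero in fewer than $2q$ of the vectors. One might hope to handle that case by matching theory. Our contribution is that it is already as hard as the general case.

\begin{theorem}\label{thm:reduction}
For every integer $g\ge4$ there is an algorithm that, given an integer $k\ge3$ and a sequence of $m>(k-1)n$ vectors in $\Z_k^n$, constructs a bipartite $k$-admissible graph $G$ of girth at least $g$ such that every $k$-regular subgraph of $G$ yields a zero-sum set for the sequence. Both the construction of $G$ and the recovery of the zero-sum set take time polynomial in $k$, $m$ and $n$.
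\end{theorem}

\noindent
Together with the deduction of Theorem~\ref{thm:afk} given above, this implies the following. (For $q=2$ both problems are easy.)

\begin{corollary}\label{cor:equiv}
For prime powers $q\ge3$, the search problems of Theorems~\ref{thm:afk} and~\ref{thm:olson} are polynomial-time equivalent, both for every fixed $q$ and when $q$ is part of the input.
\end{corollary}

Thus finding a cubic subgraph in a graph of maximum degree five and average degree above four is as hard as finding a zero-sum set for $2n+1$ arbitrary vectors in $\Z_3^n$.

Theorem~\ref{thm:reduction} does not assume that $k$ is a prime power, and so it also has an extremal consequence. Statement (i) below is a long-standing conjecture on the Davenport constant of $\Z_k^n$; see~\cite{GaoGer}. Statement (ii) was conjectured in~\cite{AFK}. It follows from (i) as before, and we obtain the converse.

\begin{corollary}\label{cor:conj}
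For all integers $k\ge3$ and $g\ge4$ the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] For every $n$, every sequence of more than $(k-1)n$ vectors in $\Z_k^n$ has a zero-sum set.
\item[{\rm(ii)}] For every $n$, every multigraph with $n$ vertices and more than $(k-1)n$ edges has a subgraph with at least one edge and with all degrees divisible by $k$.
\item[{\rm(iii)}] Every bipartite $k$-admissible graph of girth at least $g$ has a $k$-regular subgraph.
\end{enumerate}
\end{corollary}

\noindent
Indeed, (i) implies (ii) by taking incidence vectors, (ii) implies (iii) by deleting isolated vertices, and (iii) implies (i) by Theorem~\ref{thm:reduction}.

Our results have two limitations. In Theorem~\ref{thm:main} the prime $q$ grows with the dimension of the lattice; for fixed $q$ we prove only the equivalence of Corollary~\ref{cor:equiv}. Also, our graphs have vertices of degree at most $q$, and so we do not decide the special case in which all degrees are $2q-2$ or $2q-1$. That case includes $4$-regular graphs with an added edge.

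Section~\ref{sec:lemmas} contains two lemmas. The first raises the average degree of a graph in a controlled way, and the second encodes a system of congruences. We combine them in Section~\ref{sec:proof} to prove Theorems~\ref{thm:reduction} and~\ref{thm:main}.

\section{Lemmas}\label{sec:lemmas}

Throughout this section $g\ge4$ is a fixed integer, $k\ge3$ is an integer, and
\[
c=(2k)^{g+2}.
\]
The \emph{excess} of a graph $G$ is $\ex(G)=|E(G)|-(k-1)|V(G)|$. Thus $G$ is $k$-admissible if and only if it has positive excess and maximum degree at most $2k-1$.

\begin{definition}
A \emph{frame} is a pair $(F,s)$, where $F$ is a bipartite graph of girth at least $g$, and $s$ assigns a non-negative integer to each vertex so that $\deg_F(v)+s(v)\le2k-1$ for all $v\in V(F)$. We write $|s|$ for the sum of the values of $s$.
\end{definition}

We think of $s(v)$ as the number of edges that may still be attached to $v$. The first lemma converts almost all of this allowance into excess.

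\begin{lemma}\label{lem:complete}
Given a frame $(F,s)$, one can construct in time polynomial in $k$ and $|V(F)|$ a bipartite graph $G$ of girth at least $g$ and maximum degree at most $2k-1$, containing $F$ as an induced subgraph, such that
\begin{enumerate}
\item[{\rm(1)}] every $v\in V(F)$ has at most $s(v)$ neighbors in $V(G)-V(F)$,
\item[{\rm(2)}] the vertices of $V(G)-V(F)$ can be ordered so that each has at most $k-1$ neighbors later in the order, and
\item[{\rm(3)}] $\ex(G)\ge\ex(F)+|s|-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|s|>c$. Since all values of $s$ are less than $2k$, more than $c/(2k)$ vertices $v$ satisfy $s(v)>0$. Hence one class of a bipartition of $F$ contains more than $c/(4k)=k(2k)^g$ such vertices. The number of vertices at distance less than $g$ from a given vertex is at most
\[
1+(2k-1)+\cdots+(2k-1)^{g-1}\le(2k)^g.
\]
We may therefore greedily choose vertices $v_1,\ldots,v_k$ in that class, pairwise at distance at least $g$, with $s(v_i)>0$ for all $i$.

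Add a new vertex $z$ adjacent to $v_1,\ldots,v_k$, decrease each $s(v_i)$ by one, and put $s(z)=k-1$. The graph remains bipartite, and every cycle through $z$ has length at least $g+2$. The sum $\deg(v)+s(v)$ is unchanged at every old vertex and equals $2k-1$ at $z$. So we again have a frame. Its excess is larger by $k-(k-1)=1$, and $|s|$ is smaller by one.

Repeat this step until $|s|\le c$, and let $G$ be the resulting graph. There are at most $(2k-1)|V(F)|$ steps. A vertex receives a new neighbor only when its value of $s$ is positive, and that value then decreases. This proves (1), and it proves (2) for the order in which the vertices were added. No step changes the sum of the excess and $|s|$, and (3) follows.
\end{proof}

The second lemma uses the familiar observation that if a vertex of degree at most $k$ belongs to a $k$-regular subgraph, then so do all the edges incident with it.

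\begin{lemma}\label{lem:encode}
Given $a_1,\ldots,a_m\in\Z_k^n$, one can construct in time polynomial in $k$, $m$ and $n$ a bipartite graph $G$ of girth at least $g$ and maximum degree at most $2k-1$, and vertices $x_1,\ldots,x_m$ of $G$, such that
\begin{enumerate}
\item[{\rm(A)}] $\ex(G)\ge m-(k-1)n-c$, and
\item[{\rm(B)}] for every $k$-regular subgraph $H$ of $G$, the set $\{i:x_i\in V(H)\}$ is a zero-sum set for $a_1,\ldots,a_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_{ij}\in\{0,\ldots,k-1\}$ represent the $j$th coordinate of $a_i$. We first define a directed multigraph.

For each $i=1,\ldots,m$ take a directed path with $\sum_j a_{ij}$ edges, starting at a vertex $x_i$. These paths are disjoint. The vertices of the $i$th path other than $x_i$ will be called the \emph{taps of $i$}. Assign each of them to one of the coordinates $1,\ldots,n$, so that exactly $a_{ij}$ are assigned to $j$.

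Now let $j\in\{1,\ldots,n\}$, and let $y_1,\ldots,y_r$ be all the taps assigned to $j$, where $r=r_j=\sum_i a_{ij}$. Add new vertices $h^j_0,h^j_1,\ldots,h^j_{2r}$, called \emph{hubs}; the hub $h^j_{2r}$ is \emph{final}. For $t=1,\ldots,2r$ add $k-1$ parallel edges directed from $h^j_{t-1}$ to $h^j_t$, and for $t=1,\ldots,r$ add an edge directed from $y_t$ to $h^j_{2t}$.

Having done this for all $j$, replace every edge by a directed path of length $2g$ with new internal vertices. We call these paths \emph{links}. Let $D$ be the resulting digraph, and let $F$ be its underlying graph. Then $D$ is acyclic, and $F$ is a simple bipartite graph of girth at least $g$. Define
\[
f(v)=\begin{cases}
k&\text{if $v\in\{x_1,\ldots,x_m\}$,}\\
0&\text{if $v$ is a final hub,}\\
k-1&\text{otherwise,}
\end{cases}
\]
and let $s(v)=f(v)-\deg^+_D(v)$.

A final hub has out-degree zero, and every other hub has out-degree $k-1$, so $s(v)=0$ for every hub $v$. All other vertices have out-degree at most $2\le k-1$, so $s$ is non-negative. Further, $\deg_F(v)+s(v)=\deg^-_D(v)+f(v)$. For a hub this is at most $k+(k-1)$. For every other vertex it is exactly $k$, because the vertices $x_i$ have in-degree zero and the remaining ones have in-degree one. Thus $(F,s)$ is a frame.

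Let $G$ be obtained from $(F,s)$ by Lemma~\ref{lem:complete}. Since $|E(F)|$ is the sum of the out-degrees in $D$,
\[
\ex(F)+|s|=\sum_{v\in V(F)}\bigl(f(v)-(k-1)\bigr)=m-(k-1)n,
\]
and (A) follows from part (3) of that lemma.

To prove (B), let $H$ be a $k$-regular subgraph of $G$ and let $I=\{i:x_i\in V(H)\}$. We first show that $I\ne\emptyset$. List the vertices of $F$ in a topological order of $D$, followed by the other vertices of $G$ in the order given by (2). By (1), a vertex $v$ of $F$ has at most $\deg^+_D(v)+s(v)=f(v)$ later neighbors. Together with (2), this shows that every vertex of $G$ other than $x_1,\ldots,x_m$ has at most $k-1$ later neighbors. The first vertex of $H$ has at least $k$, and so it is one of $x_1,\ldots,x_m$.

It remains to show that $\sum_{i\in I}a_i=0$. By (1), every vertex of $F$ that is not a hub has degree at most $k$ in $G$. If such a vertex belongs to $H$, then so do all the edges incident with it. It follows that $H$ contains either all or none of the edges of each link. It also follows that $H$ contains either all or none of the vertices of the subdivided path starting at $x_i$. Consequently, a link from a tap of $i$ to a hub is contained in $H$ if and only if $i\in I$.

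Fix $j$, and let $r=r_j$. For $t=1,\ldots,2r$ let $b_t$ be the number of links from $h^j_{t-1}$ to $h^j_t$ that are contained in $H$, and put $b_0=b_{2r+1}=0$. For $t=0,\ldots,2r$ let $\varepsilon_t=1$ if $H$ contains a link from a tap to $h^j_t$, and let $\varepsilon_t=0$ otherwise. Then $\varepsilon_t=0$ for odd $t$, and by the previous paragraph
\[
\sum_{t=0}^{2r}\varepsilon_t=\sum_{i\in I}a_{ij}.
\]
Since $s$ vanishes on the hubs, every edge of $G$ incident with a hub belongs to $F$. Hence the number of edges of $H$ incident with $h^j_t$ is $b_t+b_{t+1}+\varepsilon_t$, and this number is $0$ or $k$. In the alternating sum of these numbers the terms $b_t$ cancel, and therefore
\[
\sum_{i\in I}a_{ij}=\sum_{t=0}^{2r}(-1)^t\,(b_t+b_{t+1}+\varepsilon_t)\equiv0\pmod k.
\]
This holds for every $j$, and so $I$ is a zero-sum set.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

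The graph of Lemma~\ref{lem:encode} may fail to be admissible because of the term $c$. That term does not depend on the sequence, and so we can overcome it by encoding many copies of the sequence at once.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $a_1,\ldots,a_m\in\Z_k^n$, where $m>(k-1)n$, and let $c=(2k)^{g+2}$. Divide the coordinates of $\Z_k^{(c+1)n}$ into $c+1$ blocks of size $n$. For $i=1,\ldots,m$ and $\ell=0,\ldots,c$, let $a_i^\ell$ be the vector that equals $a_i$ in block $\ell$ and is zero elsewhere. Apply Lemma~\ref{lem:encode} to these $(c+1)m$ vectors, and let $G$ be the resulting graph. By (A),
\[
\ex(G)\ge(c+1)\bigl(m-(k-1)n\bigr)-c\ge1,
\]
and so $G$ is $k$-admissible.

By (B), a $k$-regular subgraph of $G$ gives a non-empty set $J$ of pairs $(i,\ell)$ with $\sum_{(i,\ell)\in J}a_i^\ell=0$. Choose $\ell$ such that $I=\{i:(i,\ell)\in J\}$ is not empty. The coordinates in block $\ell$ show that $\sum_{i\in I}a_i=0$. Since $g$ is fixed, $c$ is a polynomial in $k$, and all the steps take time polynomial in $k$, $m$ and $n$.
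\end{proof}

We need the following form of Ajtai's theorem. It is due to Gentry, Peikert and Vaikuntanathan~\cite{GPV}, who refined a reduction of Micciancio and Regev~\cite{MR}.

\begin{theorem}\label{thm:sis}
Let $m$, $q$ and $\beta$ be polynomially bounded functions of $n$, where $q$ is prime and $q/(\beta\sqrt{n\log n})\to\infty$. Suppose that a randomized polynomial-time algorithm, given independent uniformly random vectors $a_1,\ldots,a_m\in\Z_q^n$, finds with probability at least $n^{-O(1)}$ a non-zero vector $u\in\Z^m$ of Euclidean length at most $\beta$ with $\sum_i u_ia_i=0$. Then $\mathrm{SIVP}_\gamma$ can be solved in randomized polynomial time for some $\gamma=\beta\cdot\widetilde O(\sqrt n)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge2$ let $q$ be the least prime with $q\ge n^2\lceil\log_2 n\rceil^2$. By Bertrand's postulate $q=O(n^2\log^2n)$. Put $m=(q-1)n+1$ and $\beta=\sqrt m$. Then $\beta\le\sqrt{qn}$, and hence
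\[
\frac{q}{\beta\sqrt{n\log_2 n}}\ge\frac{\sqrt q}{n\sqrt{\log_2 n}}\ge\sqrt{\log_2 n}\to\infty.
\]

Given $a_1,\ldots,a_m\in\Z_q^n$, construct the graph $G$ of Theorem~\ref{thm:reduction} with $k=q$. This takes time polynomial in $n$. The graph $G$ is bipartite, is $q$-admissible and has girth at least $g$, so the assumed algorithm finds a $q$-regular subgraph of $G$. From that subgraph we recover a zero-sum set $I$. The characteristic vector $u$ of $I$ is non-zero, has length at most $\sqrt m=\beta$, and satisfies $\sum_i u_ia_i=0$. Thus the hypothesis of Theorem~\ref{thm:sis} holds. Since $\beta\sqrt n\le n\sqrt q=O(n^2\log n)$, that theorem gives $\gamma=\widetilde O(n^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ajtai} M.~Ajtai, Generating hard instances of lattice problems, \emph{Proc.\ 28th ACM Symposium on Theory of Computing} (1996), 99--108.

\bibitem{Alon} N.~Alon, Combinatorial Nullstellensatz, \emph{Combin.\ Probab.\ Comput.} {\bf 8} (1999), 7--29.

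\bibitem{AFK} N.~Alon, S.~Friedland and G.~Kalai, Regular subgraphs of almost regular graphs, \emph{J.~Combin.\ Theory Ser.~B} {\bf 37} (1984), 79--91.

\bibitem{BIQSY} A.~Belovs, G.~Ivanyos, Y.~Qiao, M.~Santha and S.~Yang, On the polynomial parity argument complexity of the Combinatorial Nullstellensatz, \emph{Proc.\ 32nd Computational Complexity Conference} (2017).

\bibitem{GaoGer} W.~Gao and A.~Geroldinger, Zero-sum problems in finite abelian groups: a survey, \emph{Expo.\ Math.} {\bf 24} (2006), 337--369.

\bibitem{GPV} C.~Gentry, C.~Peikert and V.~Vaikuntanathan, Trapdoors for hard lattices and new cryptographic constructions, \emph{Proc.\ 40th ACM Symposium on Theory of Computing} (2008), 197--206.

\bibitem{GKSZ} M.~G\"o\"os, P.~Kamath, K.~Sotiraki and M.~Zampetakis, On the complexity of modulo-$q$ arguments and the Chevalley--Warning theorem, \emph{Proc.\ 35th Computational Complexity Conference} (2020).

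\bibitem{MR} D.~Micciancio and O.~Regev, Worst-case to average-case reductions based on Gaussian measures, \emph{SIAM J.~Comput.} {\bf 37} (2007), 267--302.

\bibitem{Olson} J.~E.~Olson, A combinatorial problem on finite Abelian groups, I, \emph{J.~Number Theory} {\bf 1} (1969), 8--10.

\bibitem{Pap} C.~H.~Papadimitriou, On the complexity of the parity argument and other inefficient proofs of existence, \emph{J.~Comput.\ System Sci.} {\bf 48} (1994), 498--532.

\bibitem{Plesnik} J.~Plesn\'{\i}k, A note on the complexity of finding regular subgraphs, \emph{Discrete Math.} {\bf 49} (1984), 161--167.

\bibitem{Varga} L.~Varga, Combinatorial Nullstellensatz modulo prime powers and the Parity Argument, \emph{Electron.\ J.~Combin.} {\bf 21} (2014), no.~4.

\end{thebibliography}

\end{document}
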